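# Individual preference stability costs only a constant factor

Claude

*Autonomous unpublished manuscript*

## Abstract

A clustering is α-IP stable if every point's average distance to its own cluster is at most α times its average distance to any other cluster. We show that any k-clustering of any metric space can be replaced by an O(1)-IP stable k-clustering that costs only a constant factor more, in every symmetric norm simultaneously. Given centers, the conversion takes Õ(nk) time. This yields O(1)-IP stable constant-factor approximations for k-median and k-means in essentially optimal time.

We also show that the natural local search, in which envious points change clusters, always terminates when α ≥ √35 ≈ 5.92. Termination was previously known only for α ≥ 2 log n, and the best previous existence proof gives α = 240.

## 1. Introduction

Let (X,d) be a metric space on n points, with unit-cost distance queries, and let 2 ≤ k ≤ n. A *k-clustering* is a partition of X into exactly k nonempty sets. Write

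$$\operatorname{avg}(p,S)=\frac1{|S|}\sum_{x\in S}d(p,x).$$

The *cost* of a point p in its cluster C(p) is a(p) = avg(p, C(p)∖{p}), with a(p) = 0 if p is alone. The clustering is *α-IP stable* if a(p) ≤ α·avg(p,C) for every point p and every cluster C ≠ C(p).

*Natural local search* with parameter α repeatedly picks any pair (p,C) violating this inequality and moves p to C. It never empties a cluster.

### Previous results

Ahmadi et al. [2] introduced IP stability. They showed that a 1-IP stable clustering need not exist and that deciding existence is NP-hard. To my knowledge, the best results for general metrics are the following two.

- Aamand et al. [1] compute an O(1)-IP stable clustering in Õ(n²) time. Their analysis gives α = 240, and the output is also an O(1)-approximation for k-center. They raise the problem of optimizing standard clustering objectives subject to approximate IP stability.
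- Mosenzon and Vakilian [9] prove that natural local search terminates for α ≥ 2 log n, and compute an O(log n)-IP stable clustering in Õ(nk) time. They leave open the analysis of a global objective for local search. Their potential function implicitly gives a logarithmic loss for k-median, at logarithmic α.

Even on the line, exact improvement dynamics can cycle, exact stability can force a suboptimal total cost, and stable clusterings can be arbitrarily more expensive than the optimum [5].

### New results

A norm on ℝ^X is *symmetric* if it is invariant under permutations and sign changes of coordinates. Applied to the vector of distances to centers, the norms ℓ₁, ℓ₂ and ℓ∞ give k-median, k-means and k-center.

**Theorem 1.** There is an absolute constant γ with the following property. Let Z₀ ⊆ X be any set of k points, and let v(x) = d(x,Z₀). Then there is a γ-IP stable k-clustering C₁,…,C_k with centers c_i ∈ C_i such that, writing ℓ(p) = d(p,c_i) for p ∈ C_i,

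$$\|\ell\|\le\gamma\|v\|\quad\text{and}\quad\|a\|\le\gamma\|v\|\qquad\text{for every symmetric norm.}$$

It can be computed deterministically in Õ(n²) time, or with high probability in Õ(nk) time.

Here Õ hides only powers of log n. The algorithm is not told the norm.

**Corollary 2.**

1. For every k-clustering with cost vector a′, there is an O(1)-IP stable k-clustering with ‖a‖ = O(‖a′‖) for all symmetric norms.
2. For metrics of polynomially bounded aspect ratio, an O(1)-IP stable O(1)-approximation for k-median, or for k-means, can be computed with high probability in Õ(nk) time.
3. Any polynomial-time O(1)-approximation for k-clustering under a symmetric norm, such as those of [3], can be made O(1)-IP stable.

*Proof.* For (1), choose in each cluster C a point c minimizing avg(c,C). For p ∈ C we have d(p,c) ≤ avg(p,C) + avg(c,C) ≤ 2a′(p). Apply Theorem 1 to these centers. For (2), apply it to the output of Mettu and Plaxton's Õ(nk)-time O(1)-approximation for these objectives [8]. Part (3) is immediate. ∎

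The time in (2) is optimal up to logarithmic factors, since constant-factor k-median needs Ω(nk) time even without stability [8].

The constant γ is very large, and I have not optimized it. For k-means, local search itself gives small constants. Define

$$\operatorname{cost}_2(S)=\min_{c\in S}\sum_{x\in S}d(x,c)^2,$$

and let the k-means cost of a clustering be the sum over its clusters.

**Theorem 3.**

1. For α ≥ √35, natural local search terminates in every metric space, from every initial clustering and under every order of moves. The k-means cost never exceeds 6 times its initial value.
2. Given any k-clustering, a 6-IP stable k-clustering with at most 6 times its k-means cost can be computed in deterministic polynomial time.

The two theorems have independent proofs. We start with the shorter one.

## 2. Natural local search

The analysis in [9] uses a potential whose increase, when p joins S, lies between avg(p,S) and α·avg(p,S). No such potential exists for constant α. To see this, take m nearly coincident points and one point q at distance 1 from them. Build this set starting from one of the m points. If q is added last, the total increase is at most α + o(1). If q is added first, it is at least 1 + 1/2 + ⋯ + 1/m.

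We instead construct a potential whose increments track the *square* of the average distance.

Let 𝒦 be the set of functions g : X → ℝ satisfying

$$|g(x)-g(y)|\le d(x,y)\le g(x)+g(y)\qquad(x,y\in X).$$

These are the Katětov functions [6], which describe distances to a virtual center. They are nonnegative and form a closed convex set containing every d(p,·). For nonempty S, define

$$\Phi(S)=\min_{g\in\mathcal K,\ r\in\mathbb R}\ \sum_{x\in S}\Big(2g(x)^2+(g(x)-r)^2\Big).$$

The minimum is attained, and the optimal r is the mean of g on S. We have

$$\operatorname{diam}(S)^2\le\Phi(S),\qquad \tfrac12\operatorname{cost}_2(S)\le\Phi(S)\le3\operatorname{cost}_2(S).\tag{1}$$

The first inequality follows from d(x,y)² ≤ 2g(x)² + 2g(y)². For the second, let c minimize g on S, so that d(x,c) ≤ 2g(x). For the third, take r = 0 and g = d(c,·) for the best center c.

**Lemma 4.** For nonempty S and p ∉ S,

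$$\tfrac27\operatorname{avg}(p,S)^2\le\Phi(S\cup\{p\})-\Phi(S)\le10\operatorname{avg}(p,S)^2.$$

*Proof.* Let N = |S|, let 𝔼 denote the mean over S, and put u = d(p,·) and μ = 𝔼u > 0.

*Lower bound.* If N = 1, then Φ(S) = 0 and (1) applies. Otherwise let g be optimal for S ∪ {p}, and put δ = g(p) and r = 𝔼g. By the update formula for a sum of squared deviations, and then Cauchy–Schwarz,

$$\Phi(S\cup\{p\})-\Phi(S)\ \ge\ 2\delta^2+\frac N{N+1}(r-\delta)^2\ \ge\ \frac{(2\delta+(r-\delta))^2}{2+(N+1)/N}.$$

The denominator is at most 7/2. Also δ + r ≥ μ, because u ≤ δ + g.

*Upper bound.* Now let g be optimal for S, and again put δ = g(p) and r = 𝔼g. Keeping g and r shows that the increase is at most 2δ² + (δ−r)².

The function g minimizes 3𝔼g² − (𝔼g)² over 𝒦. The derivative in the direction u − g is therefore nonnegative:

$$3\,\mathbb E[g(g-u)]\le r(r-\mu).$$

Membership in 𝒦 gives g ≥ |δ − u|, so

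$$2\,\mathbb E[g(g-u)]=\mathbb E(g-u)^2+\mathbb E(g^2-u^2)\ge(r-\mu)^2+\delta^2-2\delta\mu .$$

Combining these inequalities gives 3(δ−μ)² + (r−2μ)² ≤ 4μ².

Put ξ = δ/μ − 1 and ζ = r/μ − 2, so that 3ξ² + ζ² ≤ 4. Since g ≤ δ + u, we also have ζ ≤ ξ. Now

$$\frac{2\delta^2+(\delta-r)^2}{\mu^2}=3\xi^2+\zeta^2+5-2(1-\xi)(1-\zeta)\le9-2(1-\xi)(1-\zeta).$$

If ξ ≤ 1, this is at most 9. If ξ > 1, then ξ < 5/4 and |ζ| < 1, so it is less than 10. ∎

*Proof of Theorem 3.* Extend Φ to clusterings by summing over clusters. Moving p to C changes Φ by at most

$$10\operatorname{avg}(p,C)^2-\tfrac27a(p)^2,$$

which is negative when a(p) > √35·avg(p,C). So no clustering repeats. The cost bound follows from (1). This proves part 1.

For part 2 we use the merge-and-split idea of [9]. We may assume k < n. Let R > 0 be the optimal k-center radius. Start from whichever has lower k-means cost, the given clustering or Gonzalez's 2-approximate k-center clustering [4]. By (1), initially Φ ≤ 12nR², and every k-clustering has Φ ≥ R².

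Let Δ be the current largest cluster diameter, so that Φ ≤ 3nΔ². While some pair has a(p) > 6·avg(p,C), do the following.

- If a(p) ≥ Δ/(20n^{3/2}), move p to C. This lowers Φ by at least a(p)²/126.
- Otherwise, merge C(p) and C. All their points lie within n·a(p) of p, so the union has diameter less than Δ and potential at most 3n³a(p)² ≤ 3Δ²/400. Some other cluster contains points x, x′ at distance Δ. The triangle inequality gives a(x) + a(x′) ≥ Δ. Make the costlier of the two a singleton. By Lemma 4, this lowers Φ by at least Δ²/14.

Each step keeps k clusters and multiplies Φ by at most 1 − Ω(n⁻⁴). So there are O(n⁴ log n) steps, none of which needs to evaluate Φ. The cost bound again follows from (1). ∎

## 3. Proof of Theorem 1

Assigning points to their nearest centers can fail to be stable for two reasons. A cluster may be concentrated far from its center, and so attract outsiders near that concentration. Or outliers may raise the costs in one cluster far above those in a neighboring cluster.

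To prevent the first problem, we tie points into *bundles* of at most six points. A bundle's diameter will be comparable to the largest distance from one of its points to the centers, so no outsider is close to all of it. Deliberately mixing distant points is also an idea of [1], where it is used at a single scale. To prevent the second problem, we distribute the bundles by load balancing.

Two preparatory steps adjust the centers. The first makes every cluster large enough to absorb a bundle. The second ensures that bundles exist.

**Conventions.** B(x,t) is the closed ball in X. The symbols ≲ and ≳ hide absolute constants. Fix

$$\eta=10^{-7},\qquad\varepsilon=10^{-11},\qquad\Lambda=10^{11},\qquad b=5\Lambda .$$

Fix any symmetric norm. It is monotone on nonnegative vectors, and for such vectors the following hold.

- **(N1)** Replacing the entries in each block of a partition by their mean does not increase the norm. The result is an average of permutations of the vector.
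- **(N2)** Let j be a positive integer. If #{e ≥ τ} ≤ j·#{e′ ≥ τ} for all τ > 0, then ‖e‖ ≤ j‖e′‖. To see this, split the sorted entries of e by rank modulo j.
- **(N3)** Let j be an integer. If e has entries at most f and sum at most jf, then ‖e‖ is at most the norm of a vector with j entries f and the rest zero. Indeed, e/f is a convex combination of 0/1 vectors with at most j ones.

### 3.1 Giving every center enough mass

For f > 0 define a radius in the style of Mettu and Plaxton [7]:

$$\rho_f(x)=\min\{t>0:\ t\,|B(x,t)|\ge f\}.$$

Then f/n ≤ ρ_f ≤ f and ρ_f ≤ ρ_{2f} ≤ 2ρ_f. The closed ball of radius ρ_f(x) about x has at least f/ρ_f(x) points, and the open ball has at most that many.

**Lemma 5.** There are f > 0 and a set Z₁ of k points such that, with ρ = ρ_f and v₁ = d(·,Z₁):

- (a) d(z,z′) > Λρ(z) for distinct z, z′ ∈ Z₁;
- (b) v₁ ≤ 4bf everywhere;
- (c) ‖v₁‖ ≲ ‖v‖.

*Proof.* For any f, scan Z₀ in increasing order of ρ_f. Keep z if its distance from all previously kept points exceeds bρ_f(z), and call the resulting set I(f). Distinct points of I(f) are more than b times either radius apart. Every z ∈ Z₀ has some z′ ∈ I(f) with

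$$\rho_f(z')\le\rho_f(z),\qquad d(z,z')\le b\rho_f(z).\tag{2}$$

Next, run k steps of farthest-first traversal starting from the set Z₀, stopping early if X is exhausted. Let G(f) consist of the added points whose distance at insertion exceeds bf. Put N(f) = I(f) ∪ G(f). If |N(f)| < k, then every point is within bf of Z₀ ∪ G(f), and hence within 2bf of N(f).

*Choosing f.* A separate farthest-first traversal from a single point gives k points and a number R > 0 such that the points are pairwise at least R apart and the first k−1 cover X with radius R.

At f = R/(5b) we have |N(f)| ≥ k, since fewer than k balls of radius 2R/5 cannot cover these points. For f ≥ nR, the points of N(f) are more than 2R apart, so |N(f)| < k. Thus O(log n) doublings find an f with

$$|N(f)|\ge k>|N(2f)|.$$

*Choosing Z₁.* Say that u ∈ I(f) *conflicts* with c ∈ I(2f) if d(u,c) ≤ Λ·max(ρ(u),ρ(c)). We claim that each c conflicts with at most one u.

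Suppose it conflicts with distinct u and u′, where ρ(u′) ≤ ρ(u). Then

$$b\rho(u)<d(u,u')\le2\Lambda\max(\rho(u),\rho(c)),$$

so ρ(u) < 0.4ρ(c). By (2) at level 2f, some c′ ∈ I(2f) has ρ_{2f}(c′) ≤ 2ρ(u) < ρ(c) and d(u,c′) ≤ 0.8bρ(c). Then c′ ≠ c, but d(c,c′) ≤ (Λ + 0.8b)ρ(c) = bρ(c). This contradicts the separation of I(2f), and proves the claim.

Let Z⁺ consist of I(2f), G(f), and the points of I(f) that have no conflict. This set satisfies (a) and contains N(2f). By the claim, it has at least |N(f)| ≥ k points. Choose any k-set Z₁ with N(2f) ⊆ Z₁ ⊆ Z⁺. Then (a) and (b) hold.

*Cost.* For x ∈ X, let z be a nearest point of Z₀. Put e(x) = ρ(z) if z ∉ Z₁ and v(x) < ρ(z), and put e(x) = 0 otherwise. By (2) at level 2f, d(z,Z₁) ≤ 2bρ(z). Hence

$$v_1\le(1+2b)v+2be.$$

Let j = |Z₀∖Z₁| = |Z₁∖Z₀|. The entries of e are at most f. By the bound on open balls, they sum to at most jf. The j points of Z₁∖Z₀ lie in G(f), so each has v > f. Now (N3) gives ‖e‖ ≤ ‖v‖. ∎

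From now on f and ρ are fixed.

### 3.2 Moving centers into dominant balls

For centers c₁,…,c_k, write

$$w(x)=\min_i d(x,c_i),\qquad s_i=\min_{j\ne i}d(c_i,c_j),\qquad D_i=B(c_i,\eta s_i).$$

**Lemma 6.** There are k centers such that:

- (a) s_i ≥ f/n and |D_i| ≥ f/(2s_i) for all i;
- (b) w ≲ f everywhere, and ‖w‖ ≲ ‖v‖;
- (c) if w(x) ≥ ηf/n, then |B(x, εw(x))| ≤ ½|B(x, 100w(x))|.

*Proof.* Call x a *t-hub* if |B(x,εt)| > ½|B(x,24t)|. We use the following exclusion principle.

> **(E)** If x is a t-hub and x′ is a t′-hub with t′ ≤ t, then it is impossible that 2εt < d(x,x′) ≤ 16t′.

Otherwise the two small balls would be disjoint, and both would lie in each of the two large balls. Each small ball would then have more points than the other.

*The procedure.* Start with Z = Z₁ = {z₁,…,z_k}. Run one stage for each power of two t in [ηf/n, 300bf], in decreasing order. In stage t, while some *candidate* x is a t-hub with t/8 < d(x,Z) ≤ t, move a nearest center to x.

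For existence, let every point be a candidate. To allow a faster implementation, we use only the following property.

> **(C)** At the end of stage t, for each current center c, every ball containing more than half of B(c,t) contains a candidate.

*Drift.* Suppose a center moves to x in stage t, and next moves to x′ in stage t′. Then t′/8 < d(x,x′) ≤ t′, so (E) forces t′ ≤ 16εt. Thus a center moves at most once per stage. Summing a geometric series, it stays within 17εt of x forever.

Let t_i and x_i be the stage and destination of center i's first move, with t_i = 0 if it never moves. Its final position c_i satisfies d(z_i,c_i) ≤ 2t_i.

By Lemma 5(b), the first move of the whole procedure has t < 32bf. Therefore w ≤ 68bf.

*Separation.* We claim that for i ≠ j,

$$d(c_i,c_j)\ge\max(t_i,t_j)/200.\tag{3}$$

This is trivial if neither center moves. Otherwise say i moves first, so t_i ≥ t_j.

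- If t_j ≤ t_i/32, then d(x_i,z_j) > t_i/8 gives d(c_i,c_j) ≥ (1/8 − 1/16 − 17ε)t_i.
- If t_j ≥ t_i/16, then x_j was more than t_i/128 from center i when j moved there. So d(c_i,c_j) ≥ (1/128 − 51ε)t_i.

This proves (3). It follows that d(z_i,z_j) ≤ 801·d(c_i,c_j).

*Proof of (a).* Put ρ_i = ρ(z_i). By Lemma 5(a), s_i ≥ Λρ_i/801. Hence ηs_i ≥ 3ρ_i and s_i ≥ f/n.

If t_i ≤ ρ_i, then D_i contains B(z_i,ρ_i), which has at least f/ρ_i points.

If t_i > ρ_i, then B(z_i,ρ_i) ⊆ B(x_i,2t_i). Since x_i is a hub, B(x_i,εt_i) has at least f/(2ρ_i) points. This ball lies in B(c_i,18εt_i), which lies in D_i by (3).

In both cases |D_i| ≥ f/(2ρ_i) ≥ f/(2s_i).

*Proof of (b).* It remains to bound the norm. For u ∈ X with nearest point z_i in Z₁, put e(u) = t_i if v₁(u) < t_i, and e(u) = 0 otherwise. Then w ≤ 3v₁ + 2e. If e(u) > 0, then u lies in E_i := B(x_i,2t_i).

Call a moved center i *paid* if v₁(x_i) > t_i/8. If i is not paid, then some z_j lies within t_i/8 of x_i. Center j must have moved before i did, so t_j ≥ t_i. By (3) and the drift bound,

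$$2\varepsilon t_j<d(x_i,x_j)\le t_j+t_i/8\le2t_j.$$

Now (E) gives t_i < t_j/8, and hence E_i ⊆ E_j. Iterating, every E_i lies in some paid E_j with t_j ≥ t_i.

Fix τ > 0. Scan the paid balls E_j with t_j ≥ τ by decreasing radius, keeping each one that is disjoint from those already kept. The balls B(x_j,6t_j), for kept j, cover {e ≥ τ}. The kept balls B(x_j,εt_j) are disjoint, and their points have v₁ ≥ τ/9. The hub property now gives

$$\#\{e\ge\tau\}\le2\sum_{j\text{ kept}}|B(x_j,\varepsilon t_j)|\le2\,\#\{9v_1\ge\tau\}.$$

By (N2), ‖e‖ ≤ 18‖v₁‖. With Lemma 5(c), this proves (b).

*Proof of (c).* Suppose x violates (c). Put ω = w(x), and consider the stage t with 2ω ≤ t < 4ω. Every y ∈ B(x,εω), including x, is a t-hub, because

$$B(y,\varepsilon t)\supseteq B(x,\varepsilon\omega),\qquad B(y,24t)\subseteq B(x,100\omega).$$

Let Z′ be the center set at the end of this stage.

Suppose first that |d(x,Z′) − ω| ≤ t/16. The nearest c ∈ Z′ then satisfies 3t/16 < d(x,c) ≤ 9t/16, so

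$$B(x,\varepsilon\omega)\subseteq B(c,t)\subseteq B(x,100\omega).$$

By (C), the ball B(x,εω) contains a candidate y. This y is a t-hub with t/8 < d(y,Z′) ≤ t, so the stage could not have ended.

Otherwise, some center has its position in Z′ and its final position more than t/16 apart, with one of the two within ω of x. Let its first move after stage t be to x′, in stage t′ ≤ t/2. The drift bound gives 2t′ > t/16, so t′ ≥ t/16. It also gives

$$2\varepsilon t<\omega-17\varepsilon t'\le d(x,x')\le\omega+t'\le t\le16t'.$$

This contradicts (E). ∎

### 3.3 Forming bundles

Fix the centers from Lemma 6, and put m(x,y) = max(w(x),w(y)). Call a point *inner* if it lies in one of the disjoint balls B(c_i,4ηs_i), and *outer* otherwise. Lemma 6(c) applies to every outer point. In each D_i, mark ⌊|D_i|/2⌋ points other than c_i as *reserved*.

**Lemma 7.** There are disjoint sets, called bundles, that cover all outer points and contain no reserved point. Each bundle A has at most six points. With ω(A) = max_{u∈A} w(u) and K = 2·10⁵, it satisfies

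$$\operatorname{diam}(A)\gtrsim\omega(A),\qquad d(u,u')\le K\,m(u,u')\quad(u,u'\in A).\tag{4}$$

*Proof.* Let κ = ε/1000. Take a matching on the outer points such that:

- **(M1)** every matched pair has κ·m(x,y) ≤ d(x,y) ≤ 500·m(x,y);
- **(M2)** no two unmatched outer points have (ε/4)·m(x,y) < d(x,y) ≤ 400·m(x,y).

A maximal matching among the pairs described in (M2) has both properties.

Call two unmatched outer points *close* if d(x,y) ≤ (ε/4)·m(x,y). Since w is 1-Lipschitz, this implies d(x,y) ≤ (ε/3)w(x). By (M2), unmatched outer points that are not close have d(x,y) > 400·m(x,y). So closeness is an equivalence relation.

Let U be a class, with representative x, so that U ⊆ B(x, εw(x)/3). By Lemma 6(c), the annulus

$$H=B(x,100w(x))\setminus B(x,\varepsilon w(x))$$

has at least |U| points. Add to H every D_i that meets it, and then delete the reserved points. The resulting set H_U has at least |U|/2 points.

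Since x is outer, the distance from x to any point of D_i is between 3/4 and 5/4 times d(x,c_i). Hence

$$\varepsilon w(x)<d(x,q)\le200w(x)\qquad(q\in H_U).$$

By (M2), H_U contains no unmatched outer point. The sets H_U for different classes are disjoint, because their representatives x, x′ are more than 400·m(x,x′) apart.

Attach each u ∈ U by an edge to some q ∈ H_U, using each q at most twice. Then

$$(\varepsilon/2)\,w(u)\le d(u,q)\le202\,w(u).$$

The bundles are the nontrivial connected components of the graph of matching and attachment edges. Each consists of a matched pair or a single inner point, together with at most four attached points.

Every edge xy has length at least κ·m(x,y), which gives the diameter bound. An attachment edge has w(q) ≤ 203w(u). So the path between any u and u′ in a bundle has length at most (2·202 + 500·203)·m(u,u′) ≤ K·m(u,u′). ∎

### 3.4 Balancing the bundles

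Call a point *loose* if it is in no bundle. Loose points are inner. The *home* of a loose point is the index of its nearest center. The home of a bundle, and of each of its points, is the index of a center nearest to a member with the smallest w. Writing h(p) for the home of p, (4) gives

$$d(p,c_{h(p)})\le(K+1)\,w(p).\tag{5}$$

By (4), no bundle contains two centers. Initialize C_i to consist of the loose points with home i, together with the bundle containing c_i, if there is one. It contains c_i and the reserved points of D_i, so

$$|C_i|\ge|D_i|/2\ge f/(4s_i).\tag{6}$$

Give all these initial points weight 0. Give each point of a remaining bundle A weight ω(A). The *load* r_i is the mean weight of the points currently in C_i.

> Process the remaining bundles in increasing order of ω. Add a bundle with home h to a cluster C_j minimizing r_j + d(c_h,c_j).

This completes the construction.

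Weights arrive in increasing order. So loads never decrease, and all loads are at most ω(A) when A is processed. From now on r_i denotes the final load. If A has home h and goes to j, comparison with the choice j = h gives

$$d(c_h,c_j)\le\min(\omega(A),r_h).\tag{7}$$

By (5) and (7), every bundle A ⊆ C_j, including an initial one, satisfies

$$d(u,c_j)\lesssim\omega(A)\qquad(u\in A).\tag{8}$$

**Nearby clusters have comparable loads.** We claim that for all i and j,

$$r_j\lesssim r_i+d(c_i,c_j).\tag{9}$$

Assume i ≠ j and r_j > 0. Consider the last bundle added to C_j. By the assignment rule and the triangle inequality, the load of C_j just before this was at most r_i + d(c_i,c_j). The bundle has total weight O(f). By (6), it raised the load by O(s_j), and s_j ≤ d(c_i,c_j). This proves (9).

Now fix p ∈ C_j and i ≠ j. Stability follows from the two inequalities

$$a(p)\ \lesssim\ r_i+d(p,c_i)\ \lesssim\ \operatorname{avg}(p,C_i).\tag{10}$$

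**The first inequality.** The loose points contribute at most s_j to avg(c_j,C_j). By (6) and (8), the initial bundle contributes O(s_j) and the other bundles contribute O(r_j). Since a(p) ≤ 2·avg(p,C_j),

$$a(p)\lesssim d(p,c_j)+r_j+s_j.$$

Let h = h(p). By (5), both d(p,c_h) and d(c_h,c_i) are O(d(p,c_i)). So (9) gives r_h ≲ r_i + d(p,c_i).

If j = h, then also s_j ≤ d(c_h,c_i), and we are done. If j ≠ h, then (7) gives s_j ≤ d(c_h,c_j) ≤ r_h. It follows that d(p,c_j) ≤ d(p,c_h) + r_h and, by (9), that r_j ≲ r_h. Again we are done.

**The second inequality.** For a bundle A ⊆ C_i, the triangle inequality and (4) give

$$\sum_{u\in A}d(p,u)\ge\operatorname{diam}(A)\gtrsim\omega(A).$$

By (8), d(p,c_i) ≤ d(p,u) + O(ω(A)) for each u ∈ A. Since |A| ≤ 6,

$$\sum_{u\in A}d(p,u)\gtrsim|A|\big(\omega(A)+d(p,c_i)\big).\tag{11}$$

Summing over bundles gives avg(p,C_i) ≳ r_i. It remains to bound d(p,c_i).

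If d(p,c_i) ≥ 8ηs_i, then every loose u ∈ C_i has d(p,u) ≥ d(p,c_i)/2. Together with (11), this gives avg(p,C_i) ≳ d(p,c_i).

If d(p,c_i) < 8ηs_i, then (5) gives d(c_i,c_h) ≤ 8η(K+2)s_i < s_i, so h = i. But p ∉ C_i, so p belongs to a bundle that was sent away from home. By (7), r_i ≥ s_i ≥ d(p,c_i).

This proves (10), so the clustering is O(1)-IP stable.

**Cost.** A loose point has ℓ(p) = w(p). By (8), a point of a bundle A has ℓ(p) ≲ ω(A). Bundles have at most six points, so (N2) and Lemma 6(b) give

$$\|\ell\|\lesssim\|w\|\lesssim\|v\|.$$

Finally, a(p) is at most twice the sum of ℓ(p) and the mean of ℓ on C(p). By (N1), ‖a‖ ≤ 4‖ℓ‖.

### 3.5 Running time

Section 3.1 uses O(log n) values of f and the distances from O(k) points. Section 3.4 spends O(k) time per bundle, after sorting. Both take Õ(nk) time.

Using all points as candidates, and a greedy maximal matching, Sections 3.2 and 3.3 take Õ(n²) time deterministically. We now speed up these two steps.

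**Moving centers.** In stage t, for each position c that a center occupies during the stage, sample Θ(log n) candidates uniformly from B(c,t). There are at most n² distinct balls, so (C) holds with high probability by a union bound.

A stage has at most k moves, and hence O(k log n) candidates. Testing whether a candidate is a hub takes O(n) time. Each candidate keeps its distances to the centers in a heap, so the updates take Õ(k) time per move. There are O(log n) stages, for a total of Õ(nk).

**Matching within cells.** Group the outer points into k cells by nearest center. Two points of one cell satisfy d(x,y) ≤ 2m(x,y).

In each cell, repeat the following while unmatched points remain. Pick an unmatched point x, and sample Θ(log n) unmatched points of the cell. If some sample y has d(x,y) > κ·m(x,y), match x to y and continue.

If no sample does, then with high probability at least half of the cell's unmatched points lie in B(x,2κw(x)). Match each unmatched point y of the cell outside B(x,4κw(x)) to a distinct such point y′. These pairs satisfy (M1), because

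$$d(y,y')\ge d(x,y)/2,\qquad m(y,y')\le w(x)+d(x,y)\le\Big(1+\frac1{4\kappa}\Big)d(x,y).$$

Then stop work on this cell and call x its *pivot*. Its remaining unmatched points lie within 4κw(x) of x. This phase takes Õ(n) time.

**Matching across cells.** Consider each pair of pivots x, x′ with

$$(\varepsilon/8)\,m(x,x')<d(x,x')\le450\,m(x,x').$$

Match remaining points of their two cells until one cell has none left.

Replacing the pivots by remaining points of their cells changes d by at most 8κ·m(x,x′), and changes m by at most 4κ·m(x,x′). So the new pairs satisfy (M1), and (M2) holds at the end.

The unmatched points of any one cell are close to each other, so there are at most k classes. Each set H_U is computed in O(n) time. The total is Õ(nk), which completes the proof of Theorem 1. ∎

## 4. What remains open

The least α for which α-IP stable clusterings always exist is greater than 1 [2] and, by Theorem 3, at most √35. I do not know its value, or whether Theorem 1 holds with a comparably small stability factor. Theorem 3 also gives no polynomial bound on the number of moves of unmodified local search; its polynomial-time algorithm uses merges and splits.
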